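\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ue}{U^\varepsilon}
\newcommand{\Us}{U^\sharp}
\newcommand{\Ut}{\tilde{U}}
\newcommand{\Ub}{\bar{U}}
\newcommand{\Uh}{\hat{U}}
\newcommand{\vt}{\tilde{v}}
\newcommand{\vb}{\bar{v}}
\newcommand{\Xh}{\hat{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
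\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Large and moderate deviations and an almost sure central limit theorem for the stochastic 3D primitive equations\\ with general first order noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the large deviations principle (LDP) for the stochastic 3D viscous primitive equations with initial data in $H^1$ and a noise given by an arbitrary system of first order differential operators with Lipschitz coefficients. In particular, transport noise may depend on the depth, which removes the structural restriction in the LDP of Agresti and Theewis. The regularity hypothesis on the skeleton equation in the LDP of Slav\'ik is removed as well. Global well-posedness for such noise of small intensity is part of the result. The proof rests on a new a priori estimate, obtained by doubling the vertical variable and by measuring the horizontal gradient in a negative vertical Sobolev norm. The moderate deviations principle (MDP) and an almost sure central limit theorem (CLT) with a rate are proved for $H^1$ data under a Lipschitz condition alone.
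\end{abstract}

{\small\textbf{\textit{MSC2020---}} 60H15, 60F10, 35Q86}

\tableofcontents

\section{Introduction}

The primitive equations describe the ocean and the atmosphere on scales at which the vertical momentum balance reduces to the hydrostatic relation. The effect of unresolved eddies is commonly modelled by a noise depending on the gradient of the solution. The purpose of this paper is to obtain the small noise asymptotics of the 3D equations without the conditions that have so far been imposed on the vertical structure of such a noise.

The mathematical theory of the deterministic equations goes back to Lions, Temam and Wang \cite{LTW}. Cao and Titi \cite{CT} proved that strong solutions are global by estimating separately the vertical average of the velocity (the barotropic mode) and the remainder (the baroclinic mode). A variant of their argument based on an $L^4$ bound is due to Hieber and Kashiwabara \cite{HK}.

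Global strong solutions with multiplicative noise were constructed in \cite{DGTZ}, and with a restricted dependence on the gradient in \cite{BS}. Transport noise $\sum_n(\phi_n\cdot\nabla_3)v\,dW^n$ acting on the whole horizontal velocity $v$ was treated by Agresti, Hieber, Hussein and Saal \cite{AHHS1}; see \cite{AHHS2,Ag} for extensions. Their global result requires that
\begin{equation}\label{eq:indep}
\text{the horizontal components $\phi_n^1,\phi_n^2$ do not depend on the vertical variable $z$.}
\end{equation}
According to \cite[Section 1.1]{AT}, this condition has only a partial physical meaning, but is the weakest one under which global well-posedness is known.

We consider the equation
\begin{equation}\label{eq:main}
d\Ue+[A\Ue+B(\Ue)+F(\Ue)]\,dt=\eps K(\Ue)\,dt+\sqrt\eps\,\sigma(\Ue)\,dW,\qquad \Ue(0)=u_0,
\end{equation}
for the pair $\Ue=(v^\eps,\theta^\eps)$ of horizontal velocity and temperature. Here $W$ is a cylindrical Wiener process on a Hilbert space $\Uc$ with orthonormal basis $(e_n)$, and $K$ allows for an It\^o--Stratonovich correction. The operators and spaces are defined in Section~\ref{sect:prelim}. Our principal example of $\sigma_n(U)=\sigma(U)e_n$ is the general first order noise
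\begin{equation}\label{eq:noise}
\sigma_n(U)=P_H\Big[\Lc_nU+\int_z^0\Lc_n^\sharp U\,dz'\Big],\qquad \Lc_nU=\sum_{j=1}^3\Phi_n^j\,\partial_jU+G_n(\cdot,U),
\end{equation}
where $\Lc_n^\sharp$ is of the same form as $\Lc_n$. The $\Phi^j_n$ are $3\times3$ matrices, and $\Phi^j=(\Phi^j_n)_n$ is any Lipschitz $\ell^2$-valued function of the three space variables. The $\ell^2$-valued map $G=G(x,z,y)$ is $C^1$ up to the boundary, $\partial_yG$ is bounded, and the first derivatives of $G$ are uniformly Lipschitz in $y$. The integral term covers the noise produced by a temperature dependent turbulent pressure \cite{AHHS2}.

By the \emph{It\^o case} we mean $K=0$. By the \emph{Stratonovich case} we mean that $\sigma_n(U)=P_H\sum_j\Phi_n^j\partial_jU$ with $\Phi^j$ as above, that $\Phi^3$ vanishes on the top and the bottom of the domain, and that $K(U)=\frac12\sum_n\sigma_n(\sigma_n(U))$.

Fix $T>0$ and let $X=C([0,T],V)\cap L^2(0,T;D(A))$. We adjoin an isolated point, $\Xh=X\cup\{\dagger\}$, and set $\Ue=\dagger$ if the solution blows up by time $T$. With $U^0$ the solution for $\eps=0$, the deviations on a scale $\lambda(\eps)$ are
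\[
R^\eps=\frac{\Ue-U^0}{\sqrt\eps\,\lambda(\eps)},
\]
with $R^\eps=\dagger$ if $\Ue=\dagger$.

The scale $\lambda(\eps)=\eps^{-1/2}$ is that of the LDP. In 3D it was first obtained by Dong, Zhai and Zhang \cite{DZZ}, for noise without gradients. Slav\'ik \cite[Theorem 1.1]{Sl} allowed gradients under two restrictions. The baroclinic and temperature parts of the noise must obey bounds of order zero, and the solutions of the skeleton equation with $H^2$ data are assumed to stay bounded in $H^2$. Agresti and Theewis \cite{AT} proved the LDP for It\^o and Stratonovich transport noise subject to \eqref{eq:indep}. Jump noise is studied in \cite{SLS}. Our main result, proved in Section~\ref{sect:ldp.proof}, is the following.

\begin{theorem}[LDP]\label{thm:ldp}
Let $u_0\in V$ and $F_U\in L^2(0,T;H)$. Assume the Lipschitz conditions \eqref{L1}--\eqref{L2} and the growth conditions \eqref{S1}--\eqref{S4}. Every noise of the form \eqref{eq:noise} satisfies these conditions. Then the following statements hold.
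\begin{enumerate}
\item For every $h\in L^2(0,T;\Uc)$ the skeleton equation
\begin{equation}\label{eq:skeleton}
\partial_tU_h+AU_h+B(U_h)+F(U_h)=\sigma(U_h)h,\qquad U_h(0)=u_0,
\end{equation}
has a unique solution in $X$.
\item The family $\{\Ue\}$ satisfies the LDP in $\Xh$ with speed $\eps^{-1}$ and the good rate function
\begin{equation}\label{eq:rate}
I(U)=\inf\Big\{\frac12\int_0^T|h|_\Uc^2\,dt \;\Big|\; h\in L^2(0,T;\Uc),\ U_h=U\Big\}.
\end{equation}
\item In the It\^o case and in the Stratonovich case there is $\eps_0>0$, independent of $u_0$, $F_U$ and $T$, such that $\Ue\in X$ a.s.\ for all $\eps\le\eps_0$. The LDP then holds in $X$.
\end{enumerate}
\end{theorem}

Thus \eqref{eq:indep} is needed neither for the LDP nor for global well-posedness with small noise, and the noise may couple $\nabla_3v$ and $\nabla_3\theta$ in both directions. The theorem also contains \cite[Theorem 1.1]{Sl}, with the hypothesis on the skeleton equation and the bound on the barotropic part of the noise deleted. Temperatures in $L^2$, as in \cite{AT}, are covered by Remark~\ref{rem:weak}.

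Let us explain the idea. The estimates in \cite{HK,AHHS1} combine the $L^4$ norm of the baroclinic mode $\vt$, the $L^2$ norm of $\partial_zv$ and the $H^1$ norm of the barotropic mode $\vb$. Without \eqref{eq:indep}, the It\^o correction for the last of these contains second horizontal derivatives of $\vt$, which none of the dissipation terms controls. However, these derivatives occur only integrated in $z$ against a regular coefficient. We therefore replace the $H^1$ norm of $\vb$ by the norm of the horizontal gradient of the whole solution in $L^2_xH^{-1}_z$.

To estimate the nonlinearity in this norm we have to control products $|\Ut(x,z)|\,|\nabla\Ut(x,z')|$ taken at different depths. They are supplied by the dissipation of a quartic functional of $U(x,z)-U(x,z')$. This difference does not see the pressure, and up to manageable terms it is transported by a divergence free field in the four variables $(x,z,z')$.

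The probabilistic part of the proof gives a necessary and sufficient condition.

\begin{theorem}\label{thm:criterion}
Let $u_0\in V$, $F_U\in L^2(0,T;H)$, and assume only \eqref{L1}--\eqref{L2}. Then $\{\Ue\}$ satisfies the LDP in $\Xh$ with speed $\eps^{-1}$ and some good rate function if and only if \eqref{eq:skeleton} has a solution in $X$ for every $h\in L^2(0,T;\Uc)$. In that case the rate function is \eqref{eq:rate}.
\end{theorem}

The closest result is the abstract sufficient condition of Theewis \cite{Th}. It asks for global well-posedness of the stochastic equation, bounds for the skeleton equation which are uniform on balls of controls, and bounds in probability for the controlled stochastic equation. We avoid these requirements by localizing near the skeleton path, as Azencott \cite{Az} did for explosive diffusions in finite dimensions.

The regime $\lambda(\eps)\to\infty$, $\sqrt\eps\lambda(\eps)\to0$ is that of the MDP; see \cite{ZZ,ZGW} for the 2D equations. The only 3D result we know of is \cite[Theorem 1.2]{Sl}, which needs $u_0\in H^2$ and the bounds of order zero mentioned above. Neither is necessary. Let $\Lambda^0$ be the linearization of $B+F$ at $U^0$, and let $R_h$ solve
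\begin{equation}\label{eq:mdp.skeleton}
\partial_tR_h+AR_h+\Lambda^0R_h=\sigma(U^0)h,\qquad R_h(0)=0.
\end{equation}

\begin{theorem}[MDP]\label{thm:mdp}
Let $u_0\in V$, $F_U\in L^2(0,T;H)$, and assume \eqref{L1}--\eqref{L2}. If $\lambda(\eps)\to\infty$ and $\sqrt\eps\lambda(\eps)\to0$, then $\{R^\eps\}$ satisfies the LDP in $\Xh$ with speed $\lambda(\eps)^2$ and the good rate function given by \eqref{eq:rate} with $R_h$ in place of $U_h$.
\end{theorem}

Finally, $\lambda\equiv1$ is the scale of the CLT. Almost sure convergence without a rate is stated in \cite[Theorem 1.3]{Sl} under the assumptions of the MDP in that paper. Let $d$ be the metric on $\Xh$ given by $d(U,\Us)=1\wedge\|U-\Us\|_X$ and $d(U,\dagger)=1$ for $U,\Us\in X$.

\begin{theorem}[almost sure CLT]\label{thm:clt}
Let $u_0$, $F_U$, $\sigma$ and $K$ be as in Theorem~\ref{thm:mdp}, let $\lambda\equiv1$, and let $\Uh$ solve
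\begin{equation}\label{eq:clt}
d\Uh+[A\Uh+\Lambda^0\Uh]\,dt=\sigma(U^0)\,dW,\qquad\Uh(0)=0.
\end{equation}
Then $\Eb\,d(R^\eps,\Uh)^p\le C_p\eps^{p/2}$ for all $p\ge2$ and all small $\eps$. Moreover, there are versions of the $\Ue$ such that, almost surely, $\Ue\in X$ for all sufficiently small $\eps$ and
\[
\Big\|\frac{\Ue-U^0}{\sqrt\eps}-\Uh\Big\|_X=O(\eps^\gamma)\quad\text{as }\eps\to0+,\ \text{for every }\gamma<\tfrac12 .
\]
\end{theorem}

The boundary conditions and the drift are those of \cite{Sl}. We do not treat the additional lower order drift terms allowed in \cite{AT}. Global well-posedness is proved for small $\eps$ only, whereas under \eqref{eq:indep} it holds in the whole range of stochastic parabolicity \cite{AHHS1}.

Section~\ref{sect:prelim} contains the setting, the assumptions and the local theory. The new a priori estimate and the LDP are in Section~\ref{sect:ldp}, the MDP is in Section~\ref{sect:mdp} and the CLT in Section~\ref{sect:clt}. Two Gronwall type lemmas are proved in the appendix.

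\section{Preliminaries}\label{sect:prelim}

Let $\Mc_0=(\Rb/L\mathbb Z)^2$ and $\Mc=\Mc_0\times(-1,0)$, with points $(x,z)$. Any other depth is reduced to $1$ by rescaling $z$. The operators $\nabla$, $\div$ and $\Delta$ act in $x$, and $\nabla_3=(\nabla,\partial_z)$, $\partial_3=\partial_z$. We put $\bar f=\int_{-1}^0f\,dz$ and $\tilde f=f-\bar f$.

We write $|f|$ for the pointwise Euclidean or $\ell^2$ norm, $|f|_p$ for the norm of $L^p(\Mc)$ and $(\cdot,\cdot)$ for the inner product of $L^2(\Mc)$. The norm of $f(x,\cdot)$ in $L^2(-1,0)$ is a function of $x$ denoted by $|f|_z$, and $|f|_{4,2}$ is its $L^4$ norm.

\subsection{Functional setting}

Without noise, the equations read
\begin{gather*}
\partial_tv+v\cdot\nabla v+w\partial_zv+\nabla p_S-\beta\nabla\!\int_z^0\theta\,dz'+f_0v^\perp-\mu_v\Delta v-\nu_v\partial_{zz}v=F_v,\qquad\div\vb=0,\\
\partial_t\theta+v\cdot\nabla\theta+w\partial_z\theta-\mu_\theta\Delta\theta-\nu_\theta\partial_{zz}\theta=F_\theta,\qquad w=w(v)=-\int_{-1}^z\div v\,dz',
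\end{gather*}
with arbitrary positive viscosities and diffusivities. The boundary conditions are $\partial_zv=0$ at $z=-1$ and $z=0$, $\partial_z\theta=0$ at $z=-1$, and $\partial_z\theta+\alpha\theta=0$ at $z=0$, where $\alpha\ge0$. Note that $\partial_zw=-\div\vt$ and that $w=0$ at $z=-1$ and $z=0$.

Let $H=\{(v,\theta)\in L^2(\Mc;\Rb^3)\mid\div\vb=0\}$. The orthogonal projection $P_H$ onto $H$ replaces $\vb$ by its two-dimensional Leray projection. Hence $P_Hf-f$ is independent of $z$.

Let $A_z=-\partial_{zz}$ with the above boundary conditions. This is the operator on $L^2(-1,0;\Rb^3)$ associated with the form
\[
a_z(f,g)=\int_{-1}^0\partial_zf\cdot\partial_zg\,dz+\alpha f_3(0)g_3(0).
\]
With $\mu=\operatorname{diag}(\mu_v,\mu_v,\mu_\theta)$ and $\nu=\operatorname{diag}(\nu_v,\nu_v,\nu_\theta)$ we set
\[
A=I-\mu\Delta+\nu A_z,\qquad J=(I+A_z)^{-1/2}.
\]
Expansion in Fourier series in $x$ and in the eigenfunctions of $A_z$ gives the following facts. The operators $A$, $A_z$, $J$, $\partial_1$, $\partial_2$ and $P_H$ commute. On $H$ the operator $A$ is positive and self-adjoint with compact inverse. The space $V=D(A^{1/2})$ equals $H\cap H^1$, and $\|U\|=|A^{1/2}U|_2$ is equivalent to the $H^1$ norm. The domain $D(A)$ consists of the elements of $H\cap H^2$ satisfying the boundary conditions, and $|AU|_2$ is equivalent to the $H^2$ norm. We denote by $\Pi_N$ the projection onto the first $N$ eigenvectors of $A$.

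Let $B(U,\Us)=P_H[v\cdot\nabla\Us+w(v)\partial_z\Us]$ and $B(U)=B(U,U)$, so that $(B(U),U)=0$. The remaining terms are written as $F(U)=\Lambda U+F_U$. Here $F_U\in L^2(0,T;H)$ comes from the forces, and the bounded linear operator $\Lambda:V\to H$ collects the buoyancy term, the Coriolis term and $-U$. We shall use the norms
\[
[U]=|U|_{4,2}+|\nabla_3U|_{4,2},\qquad\langle U\rangle=|U|_{4,2}+|\partial_zU|_{4,2}.
\]

\begin{lemma}\label{lem:anis}
Whenever the right-hand sides are finite,
\begin{gather}
|f|_{4,2}^2\le C|f|_2(|f|_2+|\nabla f|_2),\qquad\sup_z|f|\le C(|f|_z+|\partial_zf|_z),\label{eq:anis}\\
|\bar f|+\Big|\int_z^0f\,dz'\Big|_z\le C|Jf|_z,\qquad |Jf|_z\le C\,\overline{|f|},\qquad|J(\Phi f)|_z\le C(|\Phi|_z+|\partial_z\Phi|_z)|Jf|_z,\label{eq:J}
\end{gather}
where $\Phi$ is matrix valued. For $U,\Us\in D(A)$,
\begin{gather}
\|U\|\le C[U],\qquad[U]^2\le C\|U\|\,|AU|_2,\qquad|B(U,\Us)|_2\le C[U][\Us],\label{eq:B}\\
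|B(U)|_2\le C\langle U\rangle[U].\label{eq:B2}
\end{gather}
\end{lemma}

\begin{proof}
The first estimate is the Ladyzhenskaya inequality for the function $|f|_z$, whose gradient is bounded by $|\nabla f|_z$. The second is the one-dimensional Sobolev inequality. The norm $|Jf|_z$ is equivalent to the norm of $f$ in the dual of $H^1(-1,0)$. This gives \eqref{eq:J}, because $H^1(-1,0)$ contains the constants and the primitives of $L^2$ functions, embeds in $L^\infty$, and is an algebra. Finally, $\sup_z|w(v)|\le C|\nabla v|_z$, so
\[
|v\cdot\nabla\Us+w(v)\partial_z\Us|_z\le C(|v|_z+|\partial_zv|_z)|\nabla\Us|_z+C|\nabla v|_z|\partial_z\Us|_z .
\]
The H\"older inequality in $x$ and \eqref{eq:anis} give \eqref{eq:B} and \eqref{eq:B2}.
\end{proof}

We identify a Hilbert--Schmidt operator $G$ on $\Uc$ with the $\ell^2$-valued function $(Ge_n)_n$. Thus $|G|_2$ and $\|G\|$ are its norms in $L_2(\Uc,H)$ and $L_2(\Uc,V)$. Throughout the paper we assume that $K:D(A)\to H$ and $\sigma=\sigma^a+\sigma^b:D(A)\to L_2(\Uc,V)$ satisfy
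\begin{align}
\|\sigma^a(U)-\sigma^a(\Us)\|+|K(U)-K(\Us)|_2&\le C|A(U-\Us)|_2,\tag{L1}\label{L1}\\
\|\sigma^b(U)-\sigma^b(\Us)\|&\le C(1+[U]+[\Us])[U-\Us].\tag{L2}\label{L2}
\end{align}
For Theorem~\ref{thm:ldp} we assume in addition that, for some $\kappa\in\{0,1\}$ and all $U\in D(A)$,
\begin{gather}
|\sigma(U)|_2\le C(1+\|U\|),\qquad\|\sigma(U)\|\le C(1+|AU|_2),\tag{S1}\label{S1}\\
|\partial_z\sigma(U)|_2\le C(1+\|U\|+|\nabla_3\partial_zU|_2),\tag{S2}\label{S2}\\
|\widetilde{\sigma(U)}|\le C\kappa(|\nabla_3U|+|\nabla_3U|_z)+g_U\ \text{ a.e., where }\ |g_U|_4\le C(1+\|U\|),\tag{S3}\label{S3}\\
\kappa|J\nabla\sigma(U)|_2\le C(1+\|U\|+|\nabla_3\partial_zU|_2+|J\Delta U|_2).\tag{S4}\label{S4}
\end{gather}
None of the constants has to be small.

The assumptions of \cite{Sl} imply these conditions with $\sigma^b=0$, $K=0$ and $\kappa=0$. Indeed, \eqref{L1}, \eqref{S1} and \eqref{S2} are among them, and \eqref{S4} is void. The two $L^6$ bounds assumed there give $\sum_n|\widetilde{\sigma_n(U)}|_6^2\le C(1+|U|_6^2)$, and hence \eqref{S3} by the Minkowski inequality.

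\begin{lemma}\label{lem:noise}
The noise \eqref{eq:noise} satisfies \eqref{L1}--\eqref{L2} and \eqref{S1}--\eqref{S4} with $\kappa=1$. Instead of Lipschitz continuity of the coefficients it is enough that $\Phi^j\in L^\infty\cap W^{1,3}(\Mc;\ell^2)$ for all $j$ and that $|\nabla_3\tilde\Phi^j|_z$ is bounded for $j=1,2$. In the Stratonovich case $K$ satisfies \eqref{L1}.
\end{lemma}

\begin{proof}
The projection $P_H$ is bounded on $H^1$, commutes with $J\nabla$, and changes neither $\tilde f$ nor $\partial_zf$. It may therefore be ignored.

Let $\sigma^b$ consist of the terms of order zero. Then $\|\sigma^b(U)\|\le C(1+\|U\|)$, which suffices for \eqref{S1}--\eqref{S4}. With $Y=U-\Us$ we have
\[
|\nabla_3[G(\cdot,U)-G(\cdot,\Us)]|\le C(|Y|+|\nabla_3Y|+|Y||\nabla_3\Us|),
\]
so \eqref{L2} follows from \eqref{eq:anis}.

For a term $\Phi^j\partial_jU$, the conditions \eqref{L1} and \eqref{S1} follow from $H^1\subset L^6$, and \eqref{S3} is clear. For $j=3$, the bound $\|\Phi^3\partial_zU\|_{H^1}\le C\|\partial_zU\|_{H^1}$ gives \eqref{S2} and \eqref{S4}. For $j=1,2$, by \eqref{eq:anis} and \eqref{eq:J},
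\begin{align*}
|\partial_z(\Phi^j\partial_jU)|_z&\le C|\nabla\partial_zU|_z+|\partial_z\Phi^j|_z\sup_z|\nabla U|\le C(|\nabla\partial_zU|_z+|\nabla U|_z),\\
|J\nabla(\Phi^j\partial_jU)|_z&\le C|J\nabla^2U|_z+C|\nabla\tilde\Phi^j|_z|\nabla U|_z+C|\nabla\bar\Phi^j|\,|J\nabla U|_z.
\end{align*}
Here $|J\nabla^2U|_2=|J\Delta U|_2$ and $\nabla\bar\Phi^j\in L^3$. By the Sobolev inequality on $\Mc_0$, the $L^6$ norm of $|J\nabla U|_z$ is at most $C(\|U\|+|J\Delta U|_2)$. This proves \eqref{S2} and \eqref{S4}.

For $\int_z^0\Phi^j\partial_jU\,dz'$, the condition \eqref{S4} follows from the previous paragraph and the first estimate in \eqref{eq:J}. The other conditions are immediate. In the Stratonovich case $K$ is linear and $|K(U)|_2\le C\|\sigma(U)\|\le C|AU|_2$.
\end{proof}

Let $X_t=C([0,t],V)\cap L^2(0,t;D(A))$ with $\|U\|_{X_t}^2=\sup_{s\le t}\|U\|^2+\int_0^t|AU|_2^2\,ds$, so that $X=X_T$. By \eqref{eq:B}, $\int_0^t[U]^4\,ds\le C\|U\|_{X_t}^4$. We record some consequences of \eqref{L1}--\eqref{L2}. Let $U$ and $\Us$ have norm at most $R$ in $X_t$, where $t\le T$. Put $Y=U-\Us$ and $k=C(1+[U]+[\Us])$ with $C$ large. Then
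\begin{equation}\label{eq:diff}
\begin{gathered}
|B(U)-B(\Us)+\Lambda Y|_2\le k[Y],\qquad\|\sigma(U)-\sigma(\Us)\|\le C|AY|_2+k[Y],\\
\int_0^t\big(k^4+\|\sigma(U)\|^2+|K(U)|_2^2\big)\,ds\le C_R,\qquad\int_0^t\|\sigma(U)-\sigma(\Us)\|^2\,ds\le C_R\|Y\|_{X_t}^2.
\end{gathered}
\end{equation}

\subsection{Definition of a solution}

We work on a stochastic basis with the usual conditions. Let $\Tc_M=\{h\mid\int_0^T|h|_\Uc^2\,dt\le M\}$, with the weak topology of $L^2(0,T;\Uc)$. Let $\Ac_M$ be the set of predictable processes with paths in $\Tc_M$. We extend $h$ and $F_U$ by zero after time $T$. For $\eps\ge0$ and $h\in\Ac_M$ consider
\begin{equation}\label{eq:controlled}
dU+[AU+B(U)+F(U)]\,dt=[\eps K(U)+\sigma(U)h]\,dt+\sqrt\eps\,\sigma(U)\,dW,\qquad U(0)=u_0.
\end{equation}

\begin{definition}
A \emph{maximal solution} of \eqref{eq:controlled} consists of a stopping time $\xi>0$ and an adapted process $U$ on $[0,\xi)$ with the following properties. Almost surely, $U\in X_t$ and the integrated equation holds in $H$ for all $t<\xi$. On $\{\xi<\infty\}$ one has $\|U\|_{X_t}\to\infty$ as $t\uparrow\xi$.
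\end{definition}

The next result is proved by a standard truncation argument, compare \cite{AV}. We give the proof because of the control term. From now on $\chi:[0,\infty)\to[0,1]$ is a Lipschitz function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\begin{proposition}\label{prop:local}
There is $\eps_0\in(0,1]$, independent of $u_0$, $F_U$, $h$ and $T$, such that \eqref{eq:controlled} has a unique maximal solution for all $\eps\in[0,\eps_0]$.
\end{proposition}

\begin{proof}
The linear equation
\begin{equation}\label{eq:linear}
dY+AY\,dt=(f+g)\,dt+G\,dW
\end{equation}
has a unique solution, and for bounded stopping times $\tau$
\begin{equation}\label{eq:mr}
\Eb\|Y\|_{X_\tau}^2\le C_0\,\Eb\Big[\|Y(0)\|^2+\int_0^\tau\big(|f|_2^2+\|G\|^2\big)\,dt+\Big(\int_0^\tau\|g\|\,dt\Big)^2\Big]
\end{equation}
with an absolute constant $C_0$. This follows from the It\^o formula for $\|\Pi_NY\|^2$ and the Burkholder--Davis--Gundy (BDG) inequality.

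We may assume $\sigma^b(0)=0$. For $\delta\in(0,1)$ let $\tau$ be the time at which $t+\int_0^t|h|_\Uc^2\,ds=\delta^4$. Put $\zeta_U(t)=(\int_0^t[U]^4\,ds)^{1/4}$, and multiply $B(U)$ and $\sigma^b(U)$ in \eqref{eq:controlled} by $\chi(\zeta_U/\delta)$. At a time when $\zeta_{\Us}\le\zeta_U$, the values of either truncated term at $U$ and at $\Us$ differ in norm by at most
\[
C(1+[U]+[\Us])[U-\Us]\,\mathbf 1_{\{\zeta_U\le2\delta\}}+C\delta^{-1}\zeta_{U-\Us}(1+[\Us])[\Us]\,\mathbf 1_{\{\zeta_{\Us}\le2\delta\}}.
\]
By symmetry and the H\"older inequality, the difference has norm at most $C\delta\|U-\Us\|_{X_\tau}$ in $L^2(0,\tau)$.

We treat the control term as $g$ in \eqref{eq:mr}. The Picard map of the truncated equation then has Lipschitz constant at most $C(\delta+\sqrt\eps)$ on adapted processes with the norm $(\Eb\|U\|_{X_\tau}^2)^{1/2}$. Fix $\delta$ and $\eps_0$ so that this constant is below $1$. The fixed point solves \eqref{eq:controlled} up to $\tau_1=\tau\wedge\inf\{t\mid\zeta_U(t)\ge\delta\}$.

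The choice of $\delta$ and $\eps_0$ does not depend on the initial value in $L^2(\Omega;V)$, so we can restart and obtain $\tau_1<\tau_2<\dots$. Each step increases $t+\int_0^t(|h|_\Uc^2+[U]^4)\,ds$ by at least $\delta^4$. Hence, if $\xi=\lim\tau_i$ is finite, then $\int_0^\xi[U]^4\,ds=\infty$ and so $\|U\|_{X_t}\to\infty$. Uniqueness follows step by step from the same contraction estimate, applied to two solutions stopped when their $X_t$ norms reach a given level.
\end{proof}

We write $\Ue_h\in\Xh$ for the restriction of the maximal solution to $[0,T]$ if $\xi>T$, and for $\dagger$ otherwise. Thus $\Ue=\Ue_0$ and $U_h=U_h^0$. For $h=0$ the construction can be carried out on the canonical space of $W$. Therefore $\Ue=\Gc^\eps(W)$ for a measurable map $\Gc^\eps$ that does not depend on the stochastic basis. By the Girsanov theorem and uniqueness,
\begin{equation}\label{eq:girsanov}
\Ue_h=\Gc^\eps\Big(W+\eps^{-1/2}\int_0^\cdot h\,ds\Big),\qquad h\in\Ac_M,\quad\eps\in(0,\eps_0].
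\end{equation}

\subsection{Large deviations principle}

\begin{definition}
Random variables $Y^\eps$ in a Polish space satisfy the LDP with speed $b_\eps\to\infty$ and good rate function $I$ if the sublevel sets of $I$ are compact and, for all Borel sets $O$,
\[
-\inf_{O^\circ}I\le\liminf_{\eps\to0+}b_\eps^{-1}\log\Pb(Y^\eps\in O)\le\limsup_{\eps\to0+}b_\eps^{-1}\log\Pb(Y^\eps\in O)\le-\inf_{\overline O}I.
\]
\end{definition}

We use the criterion of Budhiraja and Dupuis \cite[Theorem 4.4]{BD} in the form given in \cite[Theorem 3.2]{MSZ}.

\begin{theorem}\label{thm:BD}
Let $\Gamma^\eps$ be measurable maps from the path space of $W$ to $\Xh$, let $\Gamma^0:L^2(0,T;\Uc)\to\Xh$, and let $\lambda_\eps\to\infty$. Suppose that for every $M>0$
\begin{enumerate}
\item $\Gamma^0$ is continuous on $\Tc_M$;
\item $d\big(\Gamma^\eps(W+\lambda_\eps\int_0^\cdot h_\eps\,ds),\Gamma^0(h_\eps)\big)\to0$ in probability for every family $h_\eps\in\Ac_M$.
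\end{enumerate}
Then $\Gamma^\eps(W)$ satisfies the LDP with speed $\lambda_\eps^2$ and the good rate function $I(U)=\inf\{\frac12\int_0^T|h|_\Uc^2\,dt\mid\Gamma^0(h)=U\}$.
\end{theorem}

\section{Large deviations principle}\label{sect:ldp}

\subsection{Skeleton equation}\label{sect:skeleton}

In this subsection only \eqref{L1}--\eqref{L2} are assumed.

\begin{lemma}\label{lem:compact}
Let $G\in L^2(0,T;L_2(\Uc,V))$ and $h_i\rightharpoonup h$ in $\Tc_M$. Then the solutions of $\partial_tZ_i+AZ_i=G(h_i-h)$, $Z_i(0)=0$, tend to zero in $X$.
\end{lemma}

\begin{proof}
By \eqref{eq:mr}, $\|(I-\Pi_N)Z_i\|_X^2\le CM\int_0^T\|(I-\Pi_N)G\|^2\,dt$. This tends to zero as $N\to\infty$, uniformly in $i$. For fixed $N$, the finite-dimensional functions $\Pi_NZ_i(t)=\int_0^te^{-(t-s)A}\Pi_NG(h_i-h)\,ds$ tend to zero for every $t$ by weak convergence. They are equicontinuous by the Cauchy--Schwarz inequality, so the convergence is uniform.
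\end{proof}

\begin{proposition}\label{prop:stability}
\begin{enumerate}
\item If $h_i\rightharpoonup h$ in $\Tc_M$ and $U_h\in X$, then $d(U_{h_i},U_h)\to0$.
\item If $h\in\Ac_M$ and $\|U_h\|_X\le R$ a.s., then $\Eb\,d(\Ue_h,U_h)^2\le C_{M,R}\,\eps$ for $\eps\le\eps_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U$ stand for $U_{h_i}$ or for $\Ue_h$, and let $\tau=T\wedge\inf\{t\mid\|U-U_h\|_{X_t}\ge1\}$. Then $\tau$ precedes the blow-up time of $U$, we have $d(U,U_h)=\|U-U_h\|_{X_\tau}$, and \eqref{eq:diff} applies on $[0,\tau]$ with $\Us=U_h$.

For the first claim take $Z_i$ from Lemma~\ref{lem:compact} with $G=\sigma(U_h)$. The function $Y=U-U_h-Z_i$ solves
\[
\partial_tY+AY=-[B(U)-B(U_h)+\Lambda(U-U_h)]+[\sigma(U)-\sigma(U_h)]h_i .
\]
Proposition~\ref{prop:gronwall} with $\ell=C|h_i|_\Uc$ and $r=|AZ_i|_2+k[Z_i]$ gives $\|Y\|_{X_\tau}\le C\|Z_i\|_X\to0$.

For the second claim, $Y=U-U_h$ solves the same equation with $h$ in place of $h_i$ and with the additional terms $\eps K(U)\,dt+\sqrt\eps\sigma(U)\,dW$. We apply Proposition~\ref{prop:gronwall} with $\ell=C|h|_\Uc$ and $r=\sqrt\eps(\|\sigma(U)\|+|K(U)|_2)$.
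\end{proof}

\subsection{Preliminary estimates}\label{sect:apriori}

We now assume \eqref{S1}--\eqref{S4} as well. In this subsection the constants $c,C>0$ do not depend on $u_0$, $F_U$, $h$, $T$ or $\eps$.

Let $\Qc=\Mc_0\times(-1,0)^2$, with points $(x,z,z')$ and gradient $\nabla_4$. For a function $f$ on $\Mc$ we write $f=f(x,z)$ and $f'=f(x,z')$. Given $U\in D(A)$, put
\[
q=U-U'=\Ut-\Ut',\qquad\varphi=|\Ut|^2,\qquad\rho=\int_{-1}^0|q|^2\,dz'=\varphi+\bar\varphi.
\]
Since viscosity and diffusivity may differ, we use in place of $|y|^4$ the quartic form
\[
\Psi(y)=|y_v|^4+y_\theta^4+c_0|y_v|^2y_\theta^2,\qquad y=(y_v,y_\theta)\in\Rb^2\times\Rb.
\]
For $y,s\in\Rb^3$,
\begin{align*}
D^2\Psi(y)[s,\mu s]={}&\mu_v\big(4|y_v|^2|s_v|^2+8(y_v\cdot s_v)^2+2c_0y_\theta^2|s_v|^2\big)+\mu_\theta\big(12y_\theta^2s_\theta^2+2c_0|y_v|^2s_\theta^2\big)\\
&+4c_0(\mu_v+\mu_\theta)(y_v\cdot s_v)y_\theta s_\theta .
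\end{align*}
For small $c_0>0$ the last term is at most $8\mu_v(y_v\cdot s_v)^2+8\mu_\theta y_\theta^2s_\theta^2$ in modulus. The same is true with $\nu$ in place of $\mu$. We fix such a $c_0$ and obtain
\begin{equation}\label{eq:Psi}
D^2\Psi(y)[s,\mu s]\ge c|y|^2|s|^2,\qquad D^2\Psi(y)[s,\nu s]\ge c|y|^2|s|^2.
\end{equation}
The three energies and their dissipations are
\begin{align*}
\Ec_1&=\int_\Qc\Psi(q),&\Ec_2&=\int_{\Mc_0}a_z(U,U),&\Ec_3&=\kappa|J\nabla U|_2^2,\\
\Dc_1&=\int_\Qc|q|^2|\nabla_4q|^2,&\Dc_2&=|\nabla_3\partial_zU|_2^2,&\Dc_3&=\kappa|J\Delta U|_2^2.
\end{align*}
The gain from doubling the vertical variable is the integral over $\Mc_0$ in \eqref{eq:doubling}.

\begin{lemma}\label{lem:doubling}
We have $c|\Ut|_4^4\le\Ec_1\le C|\Ut|_4^4$ and
\begin{equation}\label{eq:doubling}
\int_\Mc\rho\,|\nabla_3\Ut|^2=\int_\Mc|\Ut|^2|\nabla_3\Ut|^2+\int_{\Mc_0}|\Ut|_z^2|\nabla_3\Ut|_z^2\le\Dc_1.
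\end{equation}
With $\Sigma=\Ec_1^{1/4}(\Ec_1+\Dc_1)^{1/4}$,
\begin{equation}\label{eq:Sigma}
|\varphi|_{4,2}+|\varphi|_3+|\varphi(\cdot,0)|_2\le C\Sigma.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $\Ut=\int q\,dz'$ and $|q|\le|\Ut|+|\Ut'|$. For scalar functions $f,g$ of $z$ with mean zero, expanding the squares gives
\[
\iint(f-f')^2(g-g')^2\,dz\,dz'=2\,\overline{f^2g^2}+2\,\overline{f^2}\;\overline{g^2}+4\big(\overline{fg}\big)^2.
\]
Summing over the components $f$ of $\Ut$ and $g$ of $\nabla\Ut$, we obtain the horizontal part of \eqref{eq:doubling}. The vertical part holds because $\partial_zq=\partial_z\Ut$ and $\int|q|^2\,dz'=\rho$.

In particular $|\varphi|_2^2\le C\Ec_1$ and $|\nabla_3\varphi|_2^2\le4\Dc_1$. Each norm in \eqref{eq:Sigma} is at most $C|\varphi|_2^{1/2}\|\varphi\|_{H^1}^{1/2}$, by \eqref{eq:anis}, the Gagliardo--Nirenberg inequality and the trace inequality, respectively.
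\end{proof}

Let $\Pc(U)=AU+B(U)+F(U)$ and $m=(1+|U|_2^2)(1+\|U\|^2)+|F_U|_2^2$. By \eqref{eq:anis},
\begin{equation}\label{eq:m}
1+\|U\|^2+|U|_{4,2}^4+|F(U)|_2^2\le Cm,\qquad\langle U\rangle^4\le C(|U|_2^2+\Ec_2)(\|U\|^2+\Dc_2).
\end{equation}
Since $\Ec_3\le C\Dc_3$ by the Poincar\'e inequality in $x$, we also have, for every $\eta>0$,
\begin{equation}\label{eq:P}
\kappa\int_{\Mc_0}|U|_z^2|J\nabla U|_z^2\le C|U|_{4,2}^2\,\Ec_3^{1/2}\Dc_3^{1/2}\le\eta\Dc_3+C_\eta m\Ec_3.
\end{equation}

\begin{proposition}\label{prop:drift}
For all $U\in D(A)$,
\begin{align}
D\Ec_1(U)\Pc(U)&\ge c\Dc_1-Cm(1+\Ec_1),\label{eq:E1}\\
D\Ec_i(U)\Pc(U)&\ge c\Dc_i-C\Dc_1-Cm(1+\Ec_i),\qquad i=2,3.\label{eq:E23}
\end{align}
\end{proposition}

\begin{proof}
Write $B(U)=P_Hb$, where
\begin{equation}\label{eq:b}
b=\vb\cdot\nabla U+\vt\cdot\nabla\Ub+\vt\cdot\nabla\Ut+w\,\partial_z\Ut.
\end{equation}

\emph{Step 1: the functional $\Ec_1$.} We have $D\Ec_1(U)f=\int_\Qc D\Psi(q)\cdot(f-f')$. This vanishes if $f$ is independent of $z$, so $P_H$ can be omitted. For the linear part,
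\[
AU-(AU)'=q-\mu\Delta q-\nu(\partial_{zz}+\partial_{z'z'})q .
\]
We integrate by parts and use \eqref{eq:Psi}. Boundary terms come only from the Robin condition at $z=0$ and $z'=0$. By the trace embedding $H^1(\Mc)\to L^4(\Mc_0)$ and \eqref{eq:Sigma},
\[
D\Ec_1(U)AU\ge c\Dc_1-C\int_{\Mc_0}|\theta(\cdot,0)|\Big(|\Ut(\cdot,0)|^3+\overline{|\Ut|^3}\Big)\ge c\Dc_1-C\|U\|\Sigma^{3/2}.
\]
Next, $|D\Ec_1(U)F(U)|\le C|F(U)|_2|\Ut|_6^3\le C|F(U)|_2\Sigma^{3/2}$.

For the nonlinearity, \eqref{eq:b} gives the identity
\[
b-b'=\mathbf u\cdot\nabla_4q+(\vt-\vt')\cdot\nabla\Ub+\vt\cdot\nabla\Ut'-\vt'\cdot\nabla\Ut,\qquad\mathbf u=(\vb+\vt+\vt',\,w,\,w').
\]
The field $\mathbf u$ is divergence free on $\Qc$ and tangent to the boundary, so $\int_\Qc\mathbf u\cdot\nabla_4\Psi(q)=0$. By the symmetry between $z$ and $z'$ and the H\"older inequality, first in the vertical variables and then in $x$,
\begin{align*}
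|D\Ec_1(U)B(U)|&\le C\int_\Qc\big(|\Ut|^3+|\Ut'|^3\big)|\Ut|\big(|\nabla\Ub|+|\nabla\Ut'|\big)\\
&\le C\int_{\Mc_0}\Big(|\varphi|_z^2\,|\nabla U|_z+|U|_z\,|\varphi|_z\,\big||\Ut||\nabla\Ut|\big|_z\Big)\\
&\le C\|U\|\Sigma^2+C|U|_{4,2}\,\Sigma\,\Dc_1^{1/2}.
\end{align*}
By \eqref{eq:m} and the Young inequality, the sum of all the error terms is at most $\eta\Dc_1+C_\eta m^{1/2}(1+\Sigma^2)$. Since $m^{1/2}\Sigma^2=(m\Ec_1)^{1/2}(\Ec_1+\Dc_1)^{1/2}$, a second application of the Young inequality proves \eqref{eq:E1}.

\emph{Step 2: the functional $\Ec_2$.} Here $D\Ec_2(U)f=2(f,A_zU)$, and $A_zU\in H$. We have
\[
(AU,A_zU)\ge\sum_{j=1}^2\int_{\Mc_0}a_z(\mu\partial_jU,\partial_jU)+(\nu A_zU,A_zU)\ge c\Dc_2
\]
and $|(F(U),A_zU)|\le Cm^{1/2}\Dc_2^{1/2}$. Using \eqref{eq:m} and \eqref{eq:doubling}, we find for the four terms of \eqref{eq:b}
\begin{align*}
(\vb\cdot\nabla U,A_zU)&=\frac12\int_{\Mc_0}\vb\cdot\nabla a_z(U,U)=0,\\
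|(\vt\cdot\nabla\Ub,A_zU)|&=\Big|\int_{\Mc_0}a_z(\vt\cdot\nabla\Ub,U)\Big|\le C\|U\|\langle U\rangle^2\le\eta\Dc_2+C_\eta m(1+\Ec_2),\\
|(\vt\cdot\nabla\Ut,A_zU)|&\le\Dc_1^{1/2}\Dc_2^{1/2},\\
|(w\,\partial_zU,A_zU)|&=\frac12\Big|\int_\Mc\div\vt\,|\partial_zU|^2\Big|=\Big|\int_\Mc(\vt\cdot\nabla\partial_zU)\cdot\partial_zU\Big|\le\Dc_1^{1/2}\Dc_2^{1/2}.
\end{align*}
This proves \eqref{eq:E23} for $i=2$.

\emph{Step 3: the functional $\Ec_3$.} We may assume $\kappa=1$. Then $D\Ec_3(U)f=-2(Jf,J\Delta U)$. Since $A_z$ and $-\Delta$ are nonnegative and commute with each other and with $J$, we have $D\Ec_3(U)AU\ge c\Dc_3$. Also $|JF(U)|_2^2\le Cm$.

For almost every $x$ and all $g\in H^1(-1,0;\Rb^3)$,
\[
\int_{-1}^0(\vt\cdot\nabla\Ut+w\,\partial_z\Ut)\cdot g\,dz=\int_{-1}^0\Big[\big(\vt\cdot\nabla\Ut+(\div\vt)\Ut\big)\cdot g-w\,\Ut\cdot\partial_zg\Big]\,dz.
\]
Because $\sup_z|w|\le C|\nabla\Ut|_z$, this is at most $C|\Ut|_z|\nabla\Ut|_z\|g\|_{H^1}$ in modulus. Moreover, $J(\vb\cdot\nabla U)=\vb\cdot J\nabla U$, and $|\nabla\Ub|\le C|J\nabla U|_z$ by \eqref{eq:J}. Therefore
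\[
|Jb|_z\le C|U|_z|J\nabla U|_z+C|\Ut|_z|\nabla\Ut|_z .
\]
By \eqref{eq:P} and \eqref{eq:doubling}, $|JB(U)|_2^2\le|Jb|_2^2\le\eta\Dc_3+C_\eta m\Ec_3+C\Dc_1$ for every $\eta>0$. This proves \eqref{eq:E23} for $i=3$.
\end{proof}

Put $\Dc=\Dc_1+\Dc_2+\Dc_3$ and $\Ec=1+\Ec_1+\delta_0(\Ec_2+\Ec_3)$. We fix $\delta_0>0$ so small that Proposition~\ref{prop:drift} yields
\begin{equation}\label{eq:lyapunov}
D\Ec(U)\Pc(U)\ge c\Dc-Cm\Ec.
\end{equation}

\begin{proposition}\label{prop:noise}
For $U\in D(A)$ and $h\in\Uc$, with $\sigma=\sigma(U)$,
\[
\sum_n\big|D^2\Ec(U)[\sigma_n,\sigma_n]\big|\le C(\Dc+m\Ec),\qquad|D\Ec(U)\sigma h|\le C|h|_\Uc\,\Ec^{1/2}(\Dc+m\Ec)^{1/2}.
\]
In the Stratonovich case, also $|(K(U),U)|\le C\|U\|^2$ and $|D\Ec(U)K(U)|\le C(\Dc+m\Ec)$.
\end{proposition}

\begin{proof}
Let
\[
S=\int_\Mc\rho\,|\tilde\sigma|^2+|\sigma|_2^2+|\partial_z\sigma|_2^2+\kappa|J\nabla\sigma|_2^2 .
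\]
We have $\int_\Qc|q|^2|\sigma-\sigma'|^2\le4\int_\Mc\rho|\tilde\sigma|^2$. Hence, by the Cauchy--Schwarz inequality, the first two quantities in the statement are at most $CS$ and $C|h|_\Uc\Ec^{1/2}S^{1/2}$. By \eqref{S3} and $\bar\rho=2|\Ut|_z^2$,
\[
\int_\Mc\rho\,|\tilde\sigma|^2\le C\int_\Mc\rho\,|\nabla_3\Ut|^2+C\kappa\int_{\Mc_0}|\Ut|_z^2|\nabla\Ub|^2+C|\rho|_2|g_U|_4^2 .
\]
The first term is bounded by \eqref{eq:doubling}, and the second by \eqref{eq:J} and \eqref{eq:P}. The third is at most $C\Ec_1^{1/2}m$. Together with \eqref{S1}, \eqref{S2} and \eqref{S4} this gives $S\le C(\Dc+m\Ec)$, which proves the first two claims.

In the Stratonovich case $\kappa=1$ and $K(U)=\frac12P_H\sum_{n,j}\Phi_n^j\partial_j\sigma_n$. Since $\Phi^3$ vanishes on the boundary, integration by parts gives
\begin{equation}\label{eq:K}
|(K(U),f)|\le C\int_\Mc|\sigma|(|f|+|\nabla_3f|),\qquad f\in V.
\end{equation}
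The choice $f=U$ gives the bound on $(K(U),U)$.

Since $D\Psi$ is odd, $D\Ec_1(U)K(U)=(K(U),f)$ for $f=2\int D\Psi(q)\,dz'$. This function has $\bar f=0$ and belongs to $V$. By \eqref{eq:K},
\[
|D\Ec_1(U)K(U)|\le C\Big(\int_\Mc\rho\,|\sigma|^2\Big)^{1/2}(\Ec_1+\Dc_1)^{1/2}.
\]
From \eqref{eq:J} we get $|\bar\sigma|_2\le C(|J\nabla U|_2+|\partial_zU|_2)\le C\Ec^{1/2}$ and $|\bar\sigma|_2+|\nabla\bar\sigma|_2\le CS^{1/2}$. Thus, by \eqref{eq:anis},
\[
\int_\Mc\rho\,|\sigma|^2\le2S+4|U|_{4,2}^2|\bar\sigma|_4^2\le2S+Cm^{1/2}\Ec^{1/2}S^{1/2}\le C(\Dc+m\Ec).
\]

For $j=1,2$ and $f\in H^1$ we have $(\partial_jf,A_zU)=-\int_{\Mc_0}a_z(f,\partial_jU)$. We use this with $f=\sum_n\Phi_n^j\sigma_n$ and estimate the term with $j=3$ directly. The result is
\[
|D\Ec_2(U)K(U)|\le C(|\sigma|_2+|\partial_z\sigma|_2)(\|U\|+\Dc_2^{1/2}).
\]
Finally, \eqref{eq:J} gives $|JK(U)|_2\le C(|J\nabla\sigma|_2+|\partial_z\sigma|_2)$, so $|D\Ec_3(U)K(U)|\le CS^{1/2}\Dc_3^{1/2}$. All three bounds are at most $C(\Dc+m\Ec)$.
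\end{proof}

\begin{proposition}\label{prop:global}
Let $h\in\Ac_M$ and let $(U,\xi)$ be the maximal solution of \eqref{eq:controlled}. If $\eps=0$, then $\xi=\infty$ a.s. In the It\^o and Stratonovich cases the same holds for all $\eps\le\eps_0$, after decreasing $\eps_0$ independently of $u_0$, $F_U$, $h$ and $T$.
\end{proposition}

\begin{proof}
We use the It\^o formula for $|U|_2^2$, $\Ec$ and $\|U\|^2$ on $[0,\xi)$. It is obtained from the finite-dimensional formula for $\Pi_NU$ by letting $N\to\infty$. Indeed, $\Pi_NU\to U$ in $X_t$ for $t<\xi$, and the drift lies in $L^2(0,t;H)+L^1(0,t;V)$. All the functionals are continuous polynomials on $V$. The derivatives of the quadratic ones are bounded linear maps $D(A)\to H$, and $D\Ec_1:V\to H$ is continuous because $V\subset L^6$. Below, $\Nc$ denotes various continuous local martingales on $[0,\xi)$, and $t<\infty$ is arbitrary.

\emph{Step 1.} We use $(B(U),U)=0$, \eqref{S1} and the bound on $(K(U),U)$. For small $\eps$ they give
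\[
d|U|_2^2+\|U\|^2\,ds\le C(1+|F_U|_2^2+|h|_\Uc^2)(1+|U|_2^2)\,ds+d\Nc.
\]
By Lemma~\ref{lem:super}, almost surely $|U|_2$ is bounded and $\|U\|^2$ is integrable on $[0,\xi\wedge t)$. Hence $m$ is integrable there.

\emph{Step 2.} By \eqref{eq:lyapunov}, Proposition~\ref{prop:noise} and the Young inequality,
\[
d\Ec+(c-C\eps)\Dc\,ds\le C(m+|h|_\Uc^2)\Ec\,ds+d\Nc.
\]
For small $\eps$, Lemma~\ref{lem:super} shows that almost surely $\Ec$ is bounded and $\Dc$ is integrable on $[0,\xi\wedge t)$. By \eqref{eq:m}, $\langle U\rangle^4$ is integrable there as well.

\emph{Step 3.} By \eqref{eq:B} and \eqref{eq:B2}, $|(B(U),AU)|\le\frac18|AU|_2^2+C\langle U\rangle^4\|U\|^2$. With \eqref{S1} and \eqref{L1} we get, for small $\eps$,
\[
d\|U\|^2+|AU|_2^2\,ds\le C(m+|h|_\Uc^2+\langle U\rangle^4)(1+\|U\|^2)\,ds+d\Nc.
\]
By Lemma~\ref{lem:super}, $\|U\|_{X_s}$ is almost surely bounded for $s<\xi\wedge t$. The definition of a maximal solution now forces $\xi>t$ a.s.
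\end{proof}

The case $\sigma=0$ is the theorem of Cao and Titi. In particular $U^0\in X$, whether or not $\sigma$ satisfies \eqref{S1}--\eqref{S4}.

\subsection{Proofs of Theorems \ref{thm:ldp} and \ref{thm:criterion}}\label{sect:ldp.proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $U_h\in X$ for every $h$. We apply Theorem~\ref{thm:BD} with $\Gamma^\eps=\Gc^\eps$, $\Gamma^0(h)=U_h$ and $\lambda_\eps=\eps^{-1/2}$. The first condition is the first part of Proposition~\ref{prop:stability}. Since $\Tc_M$ is compact, it implies $\sup_{h\in\Tc_M}\|U_h\|_X<\infty$. The second condition then follows from \eqref{eq:girsanov} and the second part of Proposition~\ref{prop:stability}.

Conversely, suppose that the LDP holds with a good rate function $\tilde I$, and that the solution of \eqref{eq:skeleton} for some $h\in\Tc_M$, $M>0$, blows up at a time $\xi\le T$. For $s<\xi$ let $h^s=h\mathbf 1_{[0,s]}$. The solution $U_{h^s}$ agrees with the exploding one on $[0,s]$. It belongs to $X$ by Proposition~\ref{prop:global}, applied with $\sigma=0$ from time $s$ on. Hence $\|U_{h^s}\|_X\to\infty$ as $s\uparrow\xi$.

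The set $\{\tilde I\le M\}$ is compact, so for some $s$ it does not meet the closed unit ball $O\subset X$ centred at $U_{h^s}$. The upper bound of the LDP gives
\begin{equation}\label{eq:upper}
\limsup_{\eps\to0+}\eps\log\Pb(\Ue\in O)\le-M.
\end{equation}
The law of $W+\eps^{-1/2}\int_0^\cdot h^s\,dt$ has relative entropy at most $M/(2\eps)$ with respect to the law of $W$. By \eqref{eq:girsanov} and the entropy inequality,
\[
\Pb(\Ue_{h^s}\in O)\,\log\frac1{\Pb(\Ue\in O)}\le\frac M{2\eps}+\log2 .
\]
By Proposition~\ref{prop:stability}, $\Pb(\Ue_{h^s}\in O)\to1$. Thus $\liminf\eps\log\Pb(\Ue\in O)\ge-M/2$, which contradicts \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
The noise \eqref{eq:noise} is admissible by Lemma~\ref{lem:noise}. The first and third statements are contained in Propositions~\ref{prop:local} and~\ref{prop:global}. The second follows from the first by Theorem~\ref{thm:criterion}.
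\end{proof}

\begin{remark}\label{rem:weak}
In \cite{AT} the temperature is only square integrable. For transport noise $\sigma_n(U)=P_H(\phi_n\cdot\nabla_3v,\,\psi_n\cdot\nabla_3\theta)$ with $(\phi_n),(\psi_n)\in W^{1,\infty}(\Mc;\ell^2)$, Theorem~\ref{thm:ldp} holds in that setting too.

To see this, give the temperature component of $H$ the norm $c_1|A^{-1/2}(0,\theta)|_2$ and take the completion. Then $V$ and $D(A)$ carry the $L^2$ and $H^1$ norms of $\theta$. Replace $[U]$ by $[(v,0)]+|\theta|_{4,2}$, and define the temperature parts of $B$ and $K$ by moving one derivative to the test function. Then \eqref{eq:B} and \eqref{L1} remain true. The operator $\Lambda$ becomes the sum of a bounded operator $V\to H$ and an operator $D(A)\to H$ of norm $O(1/c_1)$. For large $c_1$ the latter does not affect the contraction in Proposition~\ref{prop:local}, and it is covered by the term $\frac14|AY|_2$ in Proposition~\ref{prop:gronwall}. So Section~\ref{sect:skeleton} applies.

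In the proof of Proposition~\ref{prop:global}, Step 1 with the original norms gives all that is needed for $\theta$. Steps 2 and 3 are applied to $(v,0)$. The buoyancy term is square integrable by Step 1 and is included in $F_U$.
\end{remark}

\section{Moderate deviations principle}\label{sect:mdp}

From now on only \eqref{L1}--\eqref{L2} are assumed.

\subsection{Skeleton equation}\label{sect:mdp.skeleton}

The linearization is $\Lambda^0Y=B(U^0,Y)+B(Y,U^0)+\Lambda Y$. By \eqref{eq:B}, $|\Lambda^0Y|_2\le k_0[Y]$ with $k_0=C(1+[U^0])\in L^4(0,T)$.

\begin{proposition}\label{prop:mdp.skeleton}
The equations \eqref{eq:mdp.skeleton} and \eqref{eq:clt} have unique solutions in $X$. All moments of $\|\Uh\|_X$ are finite, and $h\mapsto R_h$ is continuous from $\Tc_M$ to $X$.
\end{proposition}

\begin{proof}
Divide $[0,T]$ into finitely many intervals on which $\int k_0^4\,dt$ is small. On each of them \eqref{eq:mr} gives a contraction. The moments are bounded by Proposition~\ref{prop:gronwall} with $r=\|\sigma(U^0)\|$. If $h_i\rightharpoonup h$, take $Z_i$ from Lemma~\ref{lem:compact} with $G=\sigma(U^0)$, and apply Proposition~\ref{prop:gronwall} to $R_{h_i}-R_h-Z_i$ with $r=k_0[Z_i]$.
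\end{proof}

\subsection{Preliminary estimates}

\begin{proposition}\label{prop:expansion}
Let $p\ge2$, $h\in\Ac_M$, $0<\eps\le\eps_0$ and $\sqrt\eps\le a\le1$. Put
\[
Y=\Ue_{ah}-U^0,\qquad Z=\frac Ya-R_h-\frac{\sqrt\eps}a\Uh,\qquad\tau=T\wedge\inf\{t\mid\|Y\|_{X_t}\ge3\}.
\]
Then, with $C$ independent of $h$, $\eps$ and $a$,
\[
\Eb\|Y\|_{X_\tau}^p+\Pb(\tau<T)+\Eb\|Z\|_{X_\tau}^p\le Ca^p.
\]
\end{proposition}

\begin{proof}
The solution $U=U^0+Y$ exists on $[0,\tau]$, and \eqref{eq:diff} applies there with $\Us=U^0$. We have
\[
dY+[AY+B(U)-B(U^0)+\Lambda Y]\,dt=[\eps K(U)+a\sigma(U)h]\,dt+\sqrt\eps\,\sigma(U)\,dW.
\]
Proposition~\ref{prop:gronwall} with $\ell=|h|_\Uc$ and $r=a(\|\sigma(U)\|+|K(U)|_2)$ gives $\Eb\|Y\|_{X_\tau}^p\le Ca^p$. The bound on $\Pb(\tau<T)$ follows by the Markov inequality.

Since $B(U)-B(U^0)+\Lambda Y=\Lambda^0Y+B(Y)$,
\[
dZ+[AZ+\Lambda^0Z]\,dt=\frac{\eps K(U)-B(Y)}a\,dt+[\sigma(U)-\sigma(U^0)]\Big(h\,dt+\frac{\sqrt\eps}a\,dW\Big).
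\]
We apply Proposition~\ref{prop:gronwall} with $k=k_0$, $\ell=|h|_\Uc$ and $r=a|K(U)|_2+a^{-1}|B(Y)|_2+\|\sigma(U)-\sigma(U^0)\|$. By \eqref{eq:B} and \eqref{eq:diff},
\[
\Big(\int_0^\tau r^2\,dt\Big)^{1/2}\le C\big(a+a^{-1}\|Y\|_{X_\tau}^2+\|Y\|_{X_\tau}\big).
\]
The bounds on $Y$ with exponents $p$ and $2p$ finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mdp}}

Let $a=\sqrt\eps\lambda(\eps)$, $\Gamma^\eps=(\Gc^\eps-U^0)/a$ and $\Gamma^0(h)=R_h$, so that $R^\eps=\Gamma^\eps(W)$. The first condition of Theorem~\ref{thm:BD} holds by Proposition~\ref{prop:mdp.skeleton}. Let $h_\eps\in\Ac_M$. By \eqref{eq:girsanov},
\[
\Gamma^\eps\Big(W+\lambda(\eps)\int_0^\cdot h_\eps\,ds\Big)=\frac{\Ue_{ah_\eps}-U^0}a .
\]
In the notation of Proposition~\ref{prop:expansion}, the distance of this element from $R_{h_\eps}$ is at most
\[
\mathbf 1_{\{\tau<T\}}+\|Z\|_{X_\tau}+\lambda(\eps)^{-1}\|\Uh\|_X .
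\]
This tends to zero in probability, because $a\to0$ and $\lambda(\eps)\to\infty$. Hence the second condition holds too. \qed

\section{Proof of Theorem \ref{thm:clt}}\label{sect:clt}

Write $s=\sqrt\eps$. Let $Y_s$, $Z_s$ and $\tau_s$ be the objects of Proposition~\ref{prop:expansion} for $h=0$ and $a=s$, and let $Y_0=0$, $\tau_0=T$. Since $d(R^\eps,\Uh)\le\mathbf 1_{\{\tau_s<T\}}+\|Z_s\|_{X_{\tau_s}}$, the moment bound follows. For the almost sure statement we apply the Kolmogorov continuity theorem \cite[Theorem 1.4.1]{Ku} in the parameter $s$.

Let $s,u\ge0$, $\tau=\tau_s\wedge\tau_u$, $U=U^0+Y_s$ and $\Us=U^0+Y_u$. In the equation for $Y_s-Y_u$ the noise coefficient and the correction term are
\[
s[\sigma(U)-\sigma(\Us)]+(s-u)\sigma(\Us)\qquad\text{and}\qquad s^2[K(U)-K(\Us)]+(s^2-u^2)K(\Us).
\]
By \eqref{eq:diff} and \eqref{L1}, for every $p\ge2$ there is $s_p>0$ such that Proposition~\ref{prop:gronwall} applies for $s,u\le s_p$, with $r=2|s-u|(\|\sigma(\Us)\|+|K(\Us)|_2)$. Hence
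\begin{equation}\label{eq:increment}
\Eb\|Y_s-Y_u\|_{X_\tau}^p\le C|s-u|^p,\qquad s,u\le s_p.
\end{equation}

To remove the stopping times, put $N_s=\|Y_s\|_{X_{\tau_s}}\in[0,3]$ and $\Theta_s=\chi(N_s)Y_s\in X$, with $\Theta_s=0$ if $N_s=3$. We claim that
\begin{equation}\label{eq:cutoff}
|N_s-N_u|+\|\Theta_s-\Theta_u\|_X\le C\|Y_s-Y_u\|_{X_\tau}.
\end{equation}
If $\tau=T$, this holds because $Y\mapsto\chi(\|Y\|_X)Y$ is Lipschitz on $X$. Otherwise we may assume $\tau=\tau_s<T$. Then $N_s=3$, $\Theta_s=0$ and
\[
0\le3-N_u\le3-\|Y_u\|_{X_\tau}\le\|Y_s-Y_u\|_{X_\tau}.
\]
Moreover $\|\Theta_u\|_X=\chi(N_u)N_u\le2(3-N_u)$. This proves \eqref{eq:cutoff}.

By \eqref{eq:increment} and \eqref{eq:cutoff}, the process $(N_s,\Theta_s)_{s\le s_2}$ has a continuous modification, which we denote by the same symbols. Redefine $U^{s^2}$ as $U^0+\Theta_s$ on $\{N_s\le1\}$. For each $s$ this changes $U^{s^2}$ on a null set only. Since $N_0=0$, almost surely $U^{s^2}=U^0+\Theta_s\in X$ for all small $s$.

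Let $\Xi_s=\Theta_s-s\Uh$. On $\{N_s\le1\}$ we have $\Xi_s=sZ_s$. On the complement $\|\Xi_s\|_X\le2+\|\Uh\|_X$, and by Proposition~\ref{prop:expansion} its probability is $O(s^j)$ for every $j$. Thus $\Eb\|\Xi_s\|_X^p\le Cs^{2p}$. Combining this with \eqref{eq:increment} and \eqref{eq:cutoff}, we get for $s,u\le b\le s_p\wedge s_2$
\[
\Eb\|\Xi_s-\Xi_u\|_X^p\le C\min\{|s-u|,b^2\}^p\le Cb^{2p-2}\Big|\frac{s-u}b\Big|^2 .
\]
We rescale $[0,b]$ to $[0,1]$. As $\Xi_0=0$, the Kolmogorov theorem gives $\Eb\sup_{s\le b}\|\Xi_s\|_X^p\le Cb^{2p-2}$. Therefore
\[
\Pb\Big(\sup_{s\le b}\|\Xi_s\|_X>b^{2-3/p}\Big)\le Cb .
\]
The Borel--Cantelli lemma along $b=2^{-j}$ shows that $\|\Xi_s\|_X=O(s^{2-3/p})$ almost surely. Since $R^\eps-\Uh=\Xi_s/s$ for small $s$, and the integer $p$ is arbitrary, the theorem follows. \qed

\appendix

\section{Two versions of the stochastic Gronwall lemma}

Both statements are of a standard type. We prove them in the form used above.

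\begin{lemma}\label{lem:super}
Let $\xi$ be the increasing limit of stopping times $\xi_i<\xi$. Let $y\ge0$ be a continuous semimartingale on $[0,\xi)$ with deterministic initial value. Suppose that
\[
dy+\Dc\,ds\le my\,ds+d\Nc,
\]
where $\Dc,m\ge0$ are progressively measurable and $\Nc$ is a continuous local martingale on $[0,\xi)$. If $\int_0^{\xi\wedge t}m\,ds<\infty$ a.s., then $\sup_{s<\xi\wedge t}y+\int_0^{\xi\wedge t}\Dc\,ds<\infty$ a.s.
\end{lemma}

\begin{proof}
Let $e(s)=\exp(-\int_0^sm)$. The process $ey+\int_0^\cdot e\Dc\,ds$, stopped at $\xi_i\wedge t$, is a nonnegative local supermartingale. It therefore exceeds a level $R$ with probability at most $y(0)/R$. Let $i\to\infty$ and then $R\to\infty$, and note that $e$ is almost surely bounded away from zero on $[0,\xi\wedge t)$.
\end{proof}

\begin{proposition}\label{prop:gronwall}
For $p\ge2$ and $R>0$ there are $\eta,C>0$ with the following property. Let $\tau\le T$ be a stopping time, and let $Y$, with paths in $X_\tau$, solve \eqref{eq:linear} on $[0,\tau]$ with $Y(0)=0$. Suppose that
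\[
|f|_2\le\tfrac14|AY|_2+k[Y]+r,\qquad\|g\|\le\ell\big(|AY|_2+k[Y]+r\big),\qquad\|G\|\le\eta\big(|AY|_2+k[Y]\big)+r,
\]
where $k,\ell,r$ are nonnegative processes and $\int_0^\tau(k^4+\ell^2)\,dt\le R$ a.s. Then
\[
\Eb\|Y\|_{X_\tau}^p\le C\,\Eb\Big(\int_0^\tau r^2\,dt\Big)^{p/2}.
\]
\end{proposition}

\begin{proof}
By stopping and monotone convergence we may assume that $\|Y\|_{X_\tau}$ is bounded. Let $\eta\le\frac14$. By \eqref{eq:B}, $k^2[Y]^2\le\delta|AY|_2^2+C_\delta k^4\|Y\|^2$ for every $\delta>0$. The It\^o formula and the Young inequality therefore give
\[
d\|Y\|^2+|AY|_2^2\,dt\le C\big((k^4+\ell^2)\|Y\|^2+r^2\big)\,dt+d\Nc,\qquad d\Nc=2(A^{1/2}Y,A^{1/2}G\,dW).
\]
The Gronwall lemma, applied pathwise, yields
\[
\|Y\|_{X_\tau}^2\le C_R\Big(\int_0^\tau r^2\,dt+\sup_{t\le\tau}|\Nc|\Big).
\]
The quadratic variation of $\Nc$ at time $\tau$ is at most $C_R\|Y\|_{X_\tau}^2\big(\eta^2\|Y\|_{X_\tau}^2+\int_0^\tau r^2\,dt\big)$. By the BDG inequality with exponent $p/2$ and the Young inequality,
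\[
\Eb\|Y\|_{X_\tau}^p\le\Big(C_{R,p}\,\eta^{p/2}+\frac14\Big)\Eb\|Y\|_{X_\tau}^p+C_{R,p}\,\Eb\Big(\int_0^\tau r^2\,dt\Big)^{p/2}.
\]
It remains to choose $\eta$ so that $C_{R,p}\,\eta^{p/2}\le\frac14$.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{Ag} A.~Agresti. The primitive equations with rough transport noise: global well-posedness and regularity. arXiv:2310.01193.

\bibitem{AHHS1} A.~Agresti, M.~Hieber, A.~Hussein, and M.~Saal. The stochastic primitive equations with transport noise and turbulent pressure. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 12:53--133, 2024.

\bibitem{AHHS2} A.~Agresti, M.~Hieber, A.~Hussein, and M.~Saal. The stochastic primitive equations with non-isothermal turbulent pressure. arXiv:2210.05973.

\bibitem{AT} A.~Agresti and E.~Theewis. The large deviation principle for the stochastic 3D primitive equations with transport noise. arXiv:2512.19541, version of October 2026.

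\bibitem{AV} A.~Agresti and M.~Veraar. Nonlinear parabolic stochastic evolution equations in critical spaces, Part I. \emph{Nonlinearity}, 35:4100--4210, 2022.

\bibitem{Az} R.~Azencott. Grandes d\'eviations et applications. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour VIII}, Lecture Notes in Math. 774. Springer, 1980.

\bibitem{BS} Z.~Brze\'zniak and J.~Slav\'ik. Well-posedness of the 3D stochastic primitive equations with multiplicative and transport noise. \emph{J. Differential Equations}, 296:617--676, 2021.

\bibitem{BD} A.~Budhiraja and P.~Dupuis. A variational representation for positive functionals of infinite dimensional Brownian motion. \emph{Probab. Math. Statist.}, 20:39--61, 2000.

\bibitem{CT} C.~Cao and E.~S.~Titi. Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics. \emph{Ann. of Math.}, 166:245--267, 2007.

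\bibitem{DGTZ} A.~Debussche, N.~Glatt-Holtz, R.~Temam, and M.~Ziane. Global existence and regularity for the 3D stochastic primitive equations of the ocean and atmosphere with multiplicative white noise. \emph{Nonlinearity}, 25:2093--2118, 2012.

\bibitem{DZZ} Z.~Dong, J.~Zhai, and R.~Zhang. Large deviation principles for 3D stochastic primitive equations. \emph{J. Differential Equations}, 263:3110--3146, 2017.

\bibitem{HK} M.~Hieber and T.~Kashiwabara. Global strong well-posedness of the three dimensional primitive equations in $L^p$-spaces. \emph{Arch. Ration. Mech. Anal.}, 221:1077--1115, 2016.

\bibitem{Ku} H.~Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem{LTW} J.-L.~Lions, R.~Temam, and S.~Wang. On the equations of the large-scale ocean. \emph{Nonlinearity}, 5:1007--1053, 1992.

\bibitem{MSZ} A.~Matoussi, W.~Sabbagh, and T.~Zhang. Large deviation principles of obstacle problems for quasilinear stochastic PDEs. \emph{Appl. Math. Optim.}, 83:849--879, 2021.

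\bibitem{SLS} Z.~Shen, X.~Li, and C.~Sun. Well-posedness and large deviations for 3D primitive equations with jumps. arXiv:2611.07274.

\bibitem{Sl} J.~Slav\'ik. Large and moderate deviations principles and central limit theorem for the stochastic 3D primitive equations with gradient dependent noise. arXiv:2010.12843.

\bibitem{Th} E.~Theewis. Large deviations for stochastic evolution equations beyond the coercive case. arXiv:2512.19501.

\bibitem{ZGW} J.~Zhang, B.~Guo, and J.~Wu. Pullback measure attractors, zero-noise limits, and moderate deviations for 2D stochastic primitive equations with multiplicative L\'evy noise. arXiv:2609.03750.

\bibitem{ZZ} R.~Zhang and G.~Zhou. A moderate deviation principle for 2D stochastic primitive equations. arXiv:1707.02122.

\end{thebibliography}

\end{document}
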